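\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{defn}{Definition}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbf R}
\newcommand{\bC}{\mathbf C}
\newcommand{\bK}{\mathbf K}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}

\title[Unconditional structure and the CSEP]{Unconditional structure and the Complete Separable Extension Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Operator space, injectivity, completely unconditional basis, completely complemented subspace, Zippin's theorem}

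\begin{document}

\begin{abstract}
We classify the separable operator spaces which have the Complete Separable Extension Property (CSEP) and a completely unconditional basis. Up to complete isomorphism there are exactly $28$ of infinite dimension, the direct sums formed from $c_0$, $\bR$, $\bC$, $(\bR_n)_{c_0}$, $(\bC_n)_{c_0}$, $c_0(\bR)$ and $c_0(\bC)$. The same list gives all infinite-dimensional completely complemented subspaces of $c_0(\bR\oplus\bC)$. We also prove that a separable isomorphically injective operator space is the direct sum of a row space and a column space as soon as it embeds in some operator space with a completely unconditional finite-dimensional decomposition. Thus two structure problems of Rosenthal have positive answers in the presence of unconditional structure.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The subject of this paper is the following property, introduced by Rosenthal \cite{R1}.

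\begin{defn}
An operator space $X$ has the Complete Separable Extension Property {\rm(CSEP)} if every completely bounded map into $X$, defined on a subspace of a separable operator space $Y$, has a completely bounded extension to $Y$. If this holds with no restriction on $Y$, then $X$ is called (isomorphically) injective.
\end{defn}

We call $X$ $\lambda$-injective if the extension can always be made while increasing the cb norm by a factor of at most $\lambda$.

By the theorems of Sobczyk and Zippin \cite{Z}, $c_0$ is the only separable infinite-dimensional Banach space with the separable extension property. Among operator spaces there are further examples, beginning with the row and column Hilbert spaces $\bR$ and $\bC$. Rosenthal showed that $c_0(\bR\oplus\bC)$ has the CSEP, and asked two questions.
\begin{enumerate}
\item[(Q1)] {\it Does every separable space with the {\rm CSEP} embed completely in $c_0(\bR\oplus\bC)$?}
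\item[(Q2)] {\it Is every separable infinite-dimensional injective operator space completely isomorphic to $\bR$, $\bC$ or $\bR\oplus\bC$?}
\end{enumerate}
He also proposed a list of $21$ spaces as the possible outcome of a classification, and conjectured that seven of them are primary.

The answer to (Q2) is known to be positive for $1$-injective spaces (Robertson \cite{Rb}) and for subspaces of $\bR\oplus\bC$ (Oikhberg \cite{O}). Pisier and Shlyakhtenko \cite{PS} reach the same conclusion when the space and its dual are both exact. Oikhberg and Rosenthal \cite{OR} give necessary conditions for a $c_0$-sum to have the CSEP. We know of no earlier positive result on (Q1) for a class of spaces defined by an intrinsic isomorphic condition, apart from those which reduce to Zippin's theorem or to the cases just mentioned.

A finite-dimensional decomposition (FDD) with coordinate projections $Q_j$ is {\it completely $K$-unconditional} if $\|\sum t_jQ_j\|_{cb}\le K\max|t_j|$ for all finitely supported scalar sequences. The same term is used for bases. Write $(\bC_n)_{c_0}$ for $(\bC_1\oplus\bC_2\oplus\cdots)_{c_0}$, and put
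\[
\mathcal S=\{\,c_0,\ \bR,\ \bC,\ (\bR_n)_{c_0},\ (\bC_n)_{c_0},\ c_0(\bR),\ c_0(\bC)\,\}.
\]

\begin{thmA}
For a separable infinite-dimensional operator space $X$, the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ has the {\rm CSEP} and a completely unconditional basis.
\item[(b)] $X^{**}$ is injective and $X$ has a completely unconditional basis.
\item[(c)] $X$ has the {\rm CSEP} and embeds completely in $c_0(\bR\oplus\bC)$.
\item[(d)] $X$ is completely isomorphic to a finite direct sum of members of $\mathcal S$.
\end{enumerate}
There are exactly $28$ such spaces up to complete isomorphism. The primary ones are the seven members of $\mathcal S$.
\end{thmA}

Condition (b) covers every completely complemented subspace of a nuclear $C^*$-algebra which has a completely unconditional basis. In particular it covers such subspaces of the compact operators $\bK$. The implication (b)$\Rightarrow$(d) is the operator space version of the theorem of Lindenstrauss and Pe{\l}czy\'nski \cite{LP} that $c_0$ is the only $\mathcal L_\infty$-space with an unconditional basis. It comes from a finite-dimensional statement with constants independent of the dimension (Theorem~\ref{fin}). The implication (c)$\Rightarrow$(d) is the counterpart of the description of the complemented subspaces of $c_0(\ell^2)$ in \cite{BCLT}. The last assertions prove Conjecture~4.2 of \cite{R1}, and show that seven spaces must be added to the list of $21$.

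For (Q2), a much weaker form of unconditionality is enough, and it need only be present in a superspace.

\begin{thmB}
A separable injective operator space is completely isomorphic to $\bR_m\oplus\bC_n$ for some $0\le m,n\le\infty$ if and only if it embeds completely in an operator space with a completely unconditional {\rm FDD}.
\end{thmB}

No exactness is assumed, and the blocks of the decomposition are arbitrary. Theorem~\ref{inj} adds a third equivalent condition, an inequality in $X\otimes_{\min}\overline X$.

Both theorems are proved by studying operators on a tensor product of Hilbert spaces which are small on every product vector $\xi\otimes\eta$, although their norm may be large. A map of small rank, applied to one factor, hardly sees such an operator. We can therefore cut the operator down with little effect on its image, and unconditionality lets us do this for many maps at once. In Section~2 the cut-off must also survive conjugation by a badly conditioned density matrix. We arrange this by taking it triangular.

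We do not settle (Q1) or (Q2) in full generality. The theorems show that each is equivalent to the existence of unconditional structure. Such structure is not automatic for Hilbertian operator spaces (see, e.g., \cite{GC}). The remaining questions are stated at the end of Section~4.

\section{Injectivity and product vectors}

Scalars are complex, direct sums are $\ell^\infty$-sums, and tensor products of operator spaces are minimal. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms. A {\it density} is a positive matrix of trace one. For the basic theory see \cite{P1}. We use the following known results.

\begin{enumerate}
\item[(I)] (The Khintchine inequality in the trace class \cite{LPP}.) There is an absolute constant $\kappa_0$ such that, if $F_j\in M_N^*$ and $\|\sum\pm F_j\|\le1$ for all signs, then
\[
\Big|\sum F_j(z_j)\Big|\le\kappa_0\max\Big\{\Big\|\sum z_j^*z_j\Big\|,\Big\|\sum z_jz_j^*\Big\|\Big\}^{1/2}\qquad(z_j\in M_N).
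\]
\item[(II)] (The little Grothendieck inequality \cite{H}.) If $T$ is a bounded map from a $C^*$-algebra to a Hilbert space, there are states $\varphi,\psi$ with $\|Ta\|^2\le\|T\|^2(\varphi(a^*a)+\psi(aa^*))$.
\item[(III)] If $T$ is a completely bounded map from a $C^*$-algebra to a column Hilbert space, there is a state $\varphi$ with $\|Ta\|^2\le\|T\|_{cb}^2\,\varphi(a^*a)$. A map $v$ defined on $\bC_n$ has $\|v\|_{cb}=\|\sum v(e_i)v(e_i)^*\|^{1/2}$. A bounded map between column spaces has cb norm equal to its norm.
\item[(IV)] (Haagerup's Cauchy--Schwarz inequality; see \cite[Chapter 7]{P1}.)
\[
\Big\|\sum x_i\otimes b_i\Big\|^2\le\Big\|\sum x_i\otimes\bar x_i\Big\|\,\Big\|\sum b_i\otimes\bar b_i\Big\|.
\]
\end{enumerate}

The first lemma is a known consequence of the local reflexivity of the trace class, due to Junge and to Effros, Junge and Ruan \cite{EJR}.

\begin{lemma}\label{loc}
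Let $X\subset B(H)$ be $\lambda$-injective, let $E\subset X$ be finite-dimensional, and let $\pi$ be a complete contraction from $X$ to a finite-dimensional operator space $Y$. There are a finite rank projection $p$ on $H$ and a map $v:pB(H)p\to Y$ with $\|v\|_{cb}\le2\lambda$ and $v(pxp)=\pi x$ for $x\in E$.
\end{lemma}

\begin{proof}
Let $P$ project $B(H)$ onto $X$, with $\|P\|_{cb}\le\lambda$. Apply the local reflexivity of $B(H)_*$ to $(\pi P)^*:Y^*\to B(H)^*$. It shows that $\pi P$ is a pointwise limit of normal maps of cb norm at most $\lambda$. A normal map $v$ into $Y$ is the limit of $v(p\,\cdot\,p)$ as $p\uparrow1$. So the required identity holds up to an arbitrarily small error. Remove the error by adding a map of small cb norm, built from fixed finite rank functionals biorthogonal to a basis of $E$.
\end{proof}

A {\it product vector} in $H_1\otimes H_2$ is a vector $\xi\otimes\eta$ of norm one. For an operator $z$ on $H_1\otimes H_2$ put
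\[
[z]=\sup\{\|z\psi\|:\psi\text{ a product vector}\}.
\]
This is a norm, and $[z'z]\le\|z'\|\,[z]$. If $z\in M_N\otimes B(H)$ and $f\in B(H)^*$, then
\begin{equation}\label{slice}
\|(\id\otimes f)(z)\|\le\|f\|\,[z].
\end{equation}
Indeed, slicing $z$ by a pair of unit vectors of $\mathbb C^N$ gives an element of $B(H)$ of norm at most $[z]$. The same holds with the two factors interchanged.

We now construct the cut-off. Triangular factorization replaces outer functions here, as in the interpolation theory of triangular matrices (cf.\ \cite{P2}).

\begin{lemma}\label{cut}
Let $H_1,H_2$ be finite-dimensional, and let $\beta$ be a positive operator on $H_1$ whose eigenvalues are integer powers of $2$. Let $S\ge0$ act on $H_1\otimes H_2$, with $\langle S\psi,\psi\rangle\le1$ for all product vectors $\psi$. For each $L>0$ there is an operator $\Theta$ on $H_1\otimes H_2$ with
\[
\Theta^*S\Theta\le L^2\qquad\text{and}\qquad\big[\,1-(\beta^{-1}\otimes1)\Theta(\beta\otimes1)\,\big]\le 2/L.
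\]
\end{lemma}

\begin{proof}
Let $q_m$ be the spectral projection of $\beta\otimes1$ for the eigenvalue $2^m$. Call $G$ triangular if $q_mGq_{m'}=0$ for $m<m'$, and write $G_0=\sum q_mGq_m$. Block Cholesky factorization gives
\[
1+L^{-2}S=G^*G,
\]
with $G$ triangular and $G_0$ positive and invertible. Put $\Theta=G^{-1}$. It is a triangular contraction, $\Theta_0=G_0^{-1}$, and $\Theta^*S\Theta\le L^2$.

Consider the polynomial
\[
\Theta(z)=\sum_{m\ge m'}z^{m-m'}q_m\Theta q_{m'}.
\]
We have $\Theta(0)=G_0^{-1}$ and $\Theta(1/2)=(\beta^{-1}\otimes1)\Theta(\beta\otimes1)$. For $|z|=1$ we have $\Theta(z)=U_z\Theta U_z^*$, where $U_z=\sum z^mq_m$. The unitaries $U_z$ preserve product vectors, and $S_0$ is the average of $U_zSU_z^*$. Hence $\langle S_0\psi,\psi\rangle\le1$ for product vectors $\psi$.

Now $G_0^2\le(G^*G)_0=1+L^{-2}S_0$, and $2(1-1/t)\le t^2-1$ for $t>0$. For a product vector $\psi$, the polynomial $h(z)=\psi-\Theta(z)\psi$ therefore satisfies
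\[
\frac1{2\pi}\int_0^{2\pi}\|h(e^{it})\|^2dt\le2-2\langle G_0^{-1}\psi,\psi\rangle\le\langle(G_0^2-1)\psi,\psi\rangle\le L^{-2}.
\]
The Cauchy--Schwarz inequality for its coefficients gives $\|h(1/2)\|\le(4/3)^{1/2}/L$.
\end{proof}

\section{Completely unconditional bases}

A {\it marked partition} of a set $J$ is a partition in which each class is marked either as a row or as a column. Given such a partition $\mathcal P$ and a finitely supported family $b=(b_j)_{j\in J}$ in $M_s$, put
\[
\|b\|_{\mathcal P}=\max\Big\{\max_{\tau\text{ a column}}\Big\|\sum_{j\in\tau}b_j^*b_j\Big\|^{1/2},\ \max_{\tau\text{ a row}}\Big\|\sum_{j\in\tau}b_jb_j^*\Big\|^{1/2}\Big\}.
\]
These are the matrix norms of a $c_0$-sum of column and row spaces. Here is the main result of the section.

\begin{theorem}\label{fin}
For all $\lambda,K\ge1$ there is a constant $D$ with the following property. Let $E$ be a finite-dimensional $\lambda$-injective operator space with a normalized completely $K$-unconditional basis $(y_j)_{j\in J}$. Then $J$ has a marked partition $\mathcal P$ such that, for all $s$ and all $b_j\in M_s$,
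\begin{equation}\label{equiv}
D^{-1}\|b\|_{\mathcal P}\le\Big\|\sum b_j\otimes y_j\Big\|\le D\|b\|_{\mathcal P}.
\end{equation}
\end{theorem}

We first draw two consequences.

\begin{corollary}\label{basis}
Let $X$ have a normalized completely unconditional basis $(y_j)$. Suppose that $X$ has the {\rm CSEP}, or that $X^{**}$ is injective. Then $(y_j)$ is completely equivalent to the natural basis of a $c_0$-sum of row and column spaces.
\end{corollary}

\begin{proof}
The spaces $E_n=\operatorname{span}\{y_1,\dots,y_n\}$ are uniformly completely complemented in $X$ and in $X^{**}$. So they are uniformly injective; in the CSEP case this follows from \cite[Propositions 2.1 and 2.10]{R1}. Thus each set $\{1,\dots,n\}$ has a marked partition satisfying \eqref{equiv}, with one constant $D$. This property is preserved by restricting the partition. By K\"onig's lemma, $\mathbb N$ has such a partition.
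\end{proof}

\begin{corollary}
Let $X$ be completely complemented in the predual of an injective von Neumann algebra. If $X$ has a completely unconditional basis, it is completely isomorphic to an $\ell^1$-sum of row and column spaces.
\end{corollary}

\begin{proof}
The spaces $E_n^*$ are uniformly injective. Apply the preceding argument to the biorthogonal functionals, and dualize.
\end{proof}

We turn to the proof of Theorem~\ref{fin}. Until the end of the section, $\lesssim$ denotes an inequality up to a constant depending only on $\lambda$ and $K$. By Lemma~\ref{loc}, $E$ is $2\lambda$-completely isomorphic to a subspace of some $M_N$. After changing $\lambda$ and $K$ and normalizing again, we may assume that $E\subset M_N$.

The first step separates rows from columns. Splittings of this kind are familiar from the theory of Schur multipliers and lacunary sets (see \cite{P3}). Put $y_j^c=e_{j1}\otimes y_j$ and $y_j^r=e_{1j}\otimes y_j$.

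\begin{lemma}\label{split}
There is a partition $J=J_c\cup J_r$ such that $(y_j)_{j\in J_c}$ is completely equivalent to $(y_j^c)_{j\in J_c}$, and $(y_j)_{j\in J_r}$ to $(y_j^r)_{j\in J_r}$, with constants depending only on $\lambda$ and $K$.
\end{lemma}

\begin{proof}
Let $E^c$ and $E^r$ be the spans of the $y_j^c$ and the $y_j^r$. Define $\Delta:E\to E^c\oplus E^r$ by $\Delta y_j=(y_j^c,y_j^r)$. Let $x=\sum z_j$, where $z_j=b_j\otimes y_j$. Then
\[
\|(\id\otimes\Delta)x\|=\max\Big\{\Big\|\sum z_j^*z_j\Big\|,\Big\|\sum z_jz_j^*\Big\|\Big\}^{1/2}.
\]
Averaging over signs shows that this is at most $K\|x\|$.

For the reverse inequality, let $P$ project $M_N$ onto $E$ with $\|P\|_{cb}\le\lambda$, and let $Q_j$ be the coordinate projections of $E$. Take a functional $F$ of norm one with $F(x)=\|x\|$, and put $F_j=F\circ(\id\otimes Q_jP)$. Then $\|\sum\pm F_j\|\le K\lambda$ and $\sum F_j(z_j)=\|x\|$. By (I), $\|x\|\lesssim\|(\id\otimes\Delta)x\|$.

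Since $E$ is injective, there is $V:E^c\oplus E^r\to E$ with $V\Delta=\id$ and $\|V\|_{cb}\lesssim1$. After averaging over simultaneous changes of sign, we may assume that
\[
Vy_j^c=\theta_jy_j,\qquad Vy_j^r=(1-\theta_j)y_j
\]
for some scalars $\theta_j$. Take $J_c=\{j:|\theta_j|\ge1/2\}$ and $J_r=J\setminus J_c$.
\end{proof}

By unconditionality, it is enough to treat $J_c$ and $J_r$ separately. Transposition reduces the second case to the first. So assume $J=J_c$, and put $a_j=y_j^*y_j$. We must find a partition of $J$ such that, for all {\it positive} $b_j\in M_s$,
\begin{equation}\label{goal}
\max_\tau\Big\|\sum_{j\in\tau}b_j\Big\|\lesssim\Big\|\sum b_j\otimes a_j\Big\|\lesssim\max_\tau\Big\|\sum_{j\in\tau}b_j\Big\|.
\end{equation}

The space $E^c$ is $\Lambda$-injective, with $\Lambda\lesssim1$. Take a projection of cb norm at most $\Lambda$ from $M_{|J|,1}(M_N)$ onto $E^c$, and average it over changes of sign of the rows. It then has the form
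\[
\sum e_{j1}\otimes x_j\longmapsto\sum f_j(x_j)\,y_j^c,\qquad f_j(y_j)=1,\quad 1\le\|f_j\|\le\Lambda.
\]
Thus for all $s$ and all $X_j\in M_s\otimes M_N$,
\begin{equation}\label{stein}
\Big\|\sum B_j^*B_j\otimes a_j\Big\|\le\Lambda^2\Big\|\sum X_j^*X_j\Big\|,\qquad\text{where }B_j=(\id\otimes f_j)(X_j).
\end{equation}
Write $f_j(x)=\|f_j\|\tr(\rho_jw_jx)$, with $\rho_j$ a density and $w_j$ unitary. The Cauchy--Schwarz inequality and $f_j(y_j)=1$ give
\begin{equation}\label{mass}
\tr(\rho_ja_j)\ge\Lambda^{-2}.
\end{equation}

Fix a finite set $\Omega$ of states on $M_N$ such that every state is dominated by $2\omega$ for some $\omega\in\Omega$. A $1/(2N)$-net of densities in the operator norm has this property: approximate the mean of the given density and $N^{-1}1$.

The next lemma is the main step. It replaces $M_N$ by the commutative algebra $\ell^\infty(\Omega)$.

\begin{lemma}\label{meas}
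Let $\gamma=2^{-10}\Lambda^{-8}$. There are positive matrices $(e_\omega)_{\omega\in\Omega}$ with $\sum e_\omega=1$ such that
\[
\sum_{\omega\in\Omega}\tr(\rho_je_\omega)\,\omega(a_j)\ge2\gamma\qquad\text{for all }j\in J.
\]
\end{lemma}

\begin{proof}
By the minimax theorem, it is enough to obtain this inequality on average with respect to an arbitrary probability vector $(\mu_j)$. Put $G_\omega=\sum_j\mu_j\omega(a_j)\rho_j$. Semidefinite programming duality (see \cite[Section 3.1]{W}) gives
\[
\max_{(e_\omega)}\sum_\omega\tr(G_\omega e_\omega)=\min\{\tr B:\ B\ge G_\omega\text{ for all }\omega\in\Omega\}.
\]
So we must show that each such $B$ has $\tr B\ge2^{-9}\Lambda^{-8}$.

Let $t>0$. Choose a positive $\beta$, whose eigenvalues are powers of $2$, with
\[
\beta^2\ge2B\qquad\text{and}\qquad\tr\beta^2\le8\tr B+t.
\]
Let bars denote entrywise conjugation, and put
\[
g_j=\mu_j^{1/2}\bar\rho_j^{1/2}\bar\beta^{-1},\qquad S=\sum g_j^*g_j\otimes a_j\in M_N\otimes M_N.
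\]
Every state $\varphi$ satisfies $\sum\mu_j\varphi(a_j)\rho_j\le2B\le\beta^2$. Hence $\langle S\psi,\psi\rangle\le1$ for product vectors $\psi$. Take $\Theta$ from Lemma~\ref{cut}, applied to $\bar\beta$, $S$ and $L=4\Lambda^2$. We use \eqref{stein} with
\[
X_j=(g_j\otimes y_j)\Theta,\qquad\text{so that}\qquad\sum X_j^*X_j=\Theta^*S\Theta\le16\Lambda^4.
\]

Let $h_j(x)=f_j(y_jx)$. Then $h_j(1)=1$ and $\|h_j\|\le\Lambda$. We have
\[
B_j\bar\beta=\mu_j^{1/2}\bar\rho_j^{1/2}Z_j,\qquad Z_j=(\id\otimes h_j)\big((\bar\beta^{-1}\otimes1)\Theta(\bar\beta\otimes1)\big).
\]
By \eqref{slice}, $\|Z_j-1\|\le2\Lambda/L=1/(2\Lambda)$.

Let $\zeta=\sum_k\bar\beta\delta_k\otimes\delta_k$, where $(\delta_k)$ is the standard basis of $\mathbb C^N$. Then $\|\zeta\|^2=\tr\beta^2$. By \eqref{mass} and $\|a_j\|=1$,
\[
\langle(B_j^*B_j\otimes a_j)\zeta,\zeta\rangle=\|B_j\bar\beta\,\bar a_j^{1/2}\|_2^2
=\mu_j\|\bar\rho_j^{1/2}Z_j\bar a_j^{1/2}\|_2^2\ge\mu_j\Big(\frac1\Lambda-\frac1{2\Lambda}\Big)^2.
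\]
Summing over $j$ and using \eqref{stein}, we get $1/(4\Lambda^2)\le16\Lambda^6\tr\beta^2$. Let $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fin}]
It remains to prove \eqref{goal}. This is now a commutative problem, close to the one solved in \cite{BCLT} for complemented unconditional sequences in $c_0(\ell^2)$. We give a direct argument.

Define probability measures on $\Omega$ by $\nu_j(\omega)=\tr(\rho_je_\omega)$, and put $A_j=\{\omega:\omega(a_j)\ge\gamma\}$. Lemma~\ref{meas} gives $\nu_j(A_j)\ge\gamma$. For positive $b_j$, applying $\id\otimes\omega$ shows that
\begin{equation}\label{low}
\Big\|\sum b_j\otimes a_j\Big\|\ge\gamma\max_\omega\Big\|\sum_{j:\,\omega\in A_j}b_j\Big\|.
\end{equation}
Conversely, suppose that sets $A_j'\subset\Omega$ satisfy $\nu_j(A_j')\ge\eta>0$ whenever $b_j\ne0$. Apply \eqref{stein} to $X_j=b_j^{1/2}\otimes w_j^*\sum_{\omega\in A_j'}e_\omega$. Then $B_j^*B_j\ge\eta^2b_j$ and $X_j^*X_j\le b_j\otimes\sum_{\omega\in A_j'}e_\omega$. Therefore
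\begin{equation}\label{up}
\Big\|\sum b_j\otimes a_j\Big\|\le\Lambda^2\eta^{-2}\max_\omega\Big\|\sum_{j:\,\omega\in A_j'}b_j\Big\|.
\end{equation}

Let $n$ be the least integer exceeding $4\Lambda^2\gamma^{-3}$, and put $\eta=\gamma/(2n)$. Let $\nu_j'$ be the restriction of $\nu_j$ to $A_j$, and set
\[
o(i,j)=\sum_\omega\min\{\nu_i'(\omega),\nu_j'(\omega)\}.
\]
Choose a maximal set $I\subset J$ such that $o(i,i')<\eta$ for distinct $i,i'\in I$.

{\it Each $\omega$ belongs to fewer than $n$ of the sets $A_i$, $i\in I$.} Suppose instead that $n$ of them, indexed by $I_0$, have a common point. For $i\in I_0$, let $A_i'$ be the set on which $\nu_i'$ is strictly larger than every other $\nu_{i'}'$, $i'\in I_0$. These sets are disjoint, and $\nu_i(A_i')\ge\gamma-n\eta=\gamma/2$. By \eqref{low} and \eqref{up},
\[
\gamma n\le\Big\|\sum_{i\in I_0}a_i\Big\|\le4\Lambda^2\gamma^{-2},
\]
contrary to the choice of $n$.

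By maximality, and since $o(j,j)\ge\gamma$, each $j\in J$ has an $i(j)\in I$ with $o(i(j),j)\ge\eta$. In particular,
\[
\nu_j(A_{i(j)})\ge\eta\qquad\text{and}\qquad\nu_{i(j)}(A_j)\ge\eta.
\]
Partition $J$ into the sets $\tau_i=\{j:i(j)=i\}$. Average the sums in \eqref{low} against $\nu_i$, and use \eqref{up} with $A_j'=A_{i(j)}$. This gives
\[
\gamma\eta\max_i\Big\|\sum_{j\in\tau_i}b_j\Big\|\le\Big\|\sum b_j\otimes a_j\Big\|\le n\Lambda^2\eta^{-2}\max_i\Big\|\sum_{j\in\tau_i}b_j\Big\|,
\]
which is \eqref{goal}.
\end{proof}

\section{Separable injective operator spaces}

The main result of this section contains Theorem~B.

\begin{theorem}\label{inj}
For a separable injective operator space $X$, the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is completely isomorphic to $\bR_m\oplus\bC_n$ for some $0\le m,n\le\infty$.
\item[(b)] $X$ embeds completely in an operator space with a completely unconditional {\rm FDD}.
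\item[(c)] There is a constant $K$ such that
\[
\Big\|\sum t_i\,x_i\otimes\bar x_i\Big\|\le K\Big(\sum t_i^2\Big)^{1/2}
\]
whenever $t_i\ge0$ and $(x_i)$ is a finite sequence in $X$ with $\|\sum c_ix_i\|^2\le\sum|c_i|^2$ for all scalars $c_i$.
\end{enumerate}
\end{theorem}

Clearly (a) implies (b). It also implies (c), because the minimal norm on a tensor product of two row or column spaces is at most the Hilbert--Schmidt norm. We derive the converses from a splitting property.

\begin{proposition}\label{splits}
Let $X$ be separable and injective, and suppose that it satisfies {\rm(b)} or {\rm(c)}. Then every completely bounded map from $X$ onto a column or row Hilbert space has a completely bounded right inverse.
\end{proposition}

We use the known fact that a separable injective operator space is isomorphic, as a Banach space, to a Hilbert space (see \cite[Corollary 2.9 and the discussion after Proposition 2.10]{R1}). Fix $X\subset B(H)$ and a projection $P$ onto $X$, and put $\lambda=\|P\|_{cb}$.

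\begin{proof}[Proof that Proposition~\ref{splits} implies Theorem~\ref{inj}]
Apply (II) to $P$. The GNS constructions of the two states give complete contractions $u_c$ and $u_r$, from $X$ into a column space and a row space, with
\[
\|x\|\le M(\|u_cx\|+\|u_rx\|)\qquad(x\in X)
\]
for some $M$. Give $X$ an equivalent Hilbert norm. Let $e$ be the spectral projection of $u_cu_c^*$ for $(\ep,\infty)$, and put $u=eu_c$. Then $u$ maps $X$ onto the range of $e$. If $\ep$ is small, $\|u_cx\|\le\|x\|/(2M)$ on $X_1=\ker u$.

By the proposition, $X$ is completely isomorphic to the direct sum of a column space and $X_1$. So $X_1$ is injective, and it inherits (b) or (c). The map $u_r$ is a Banach isomorphism from $X_1$ onto a row space. By the proposition again, its inverse is completely bounded.
\end{proof}

The hypotheses of Proposition~\ref{splits} pass to the opposite operator space, so it is enough to consider columns. Let $u$ be a completely bounded map from $X$ onto a nonzero column space $\mathcal H$. It has a bounded right inverse $s$. After scaling $u$, we may assume that $\|s\|\le1$. Put $\kappa=2\lambda\|u\|_{cb}$, so that $\kappa\ge2$.

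A {\it $\delta$-system} is a finite orthonormal family $(\xi_i)$ in $\mathcal H$, with weights $\mu_i>0$ of sum one, such that
\begin{equation}\label{system}
\Big|\sum\mu_i\langle uz_i,\xi_i\rangle\Big|\le\delta\Big\|\sum z_iz_i^*\Big\|^{1/2}\qquad\text{for all }z_i\in X.
\end{equation}

\begin{lemma}\label{exist}
If $u$ has no completely bounded right inverse, then every closed subspace of finite codimension in $\mathcal H$ contains a $\delta$-system, for every $\delta>0$.
\end{lemma}

\begin{proof}
Suppose that $\mathcal H_0$ contains no $\delta$-system, and let $e$ be the orthogonal projection onto it. The set $\mathcal B$ of complete contractions from $\mathcal H_0$ to $X$ is convex. It is compact in the weak operator topology, since $X$ is reflexive.

Let $W$ be a positive finite rank operator of trace one on $\mathcal H_0$. Its eigenvectors and nonzero eigenvalues violate \eqref{system}. By (III), some $v\in\mathcal B$ has $\operatorname{Re}\tr(euvW)\ge\delta$. By the minimax theorem, a single $v\in\mathcal B$ satisfies
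\[
\operatorname{Re}\langle uv\xi,\xi\rangle\ge\delta\|\xi\|^2\qquad(\xi\in\mathcal H_0).
\]
So $euv$ is invertible on $\mathcal H_0$, and $v'=v(euv)^{-1}e$ is completely bounded. The operator $1-uv'$ has its range in $\mathcal H_0^\perp$, and so has finite rank. Hence $v'+s(1-uv')$ is a completely bounded right inverse of $u$.
\end{proof}

We next turn systems into operators which are small on product vectors. It is essential that they are all large on the same vector $\zeta$.

\begin{lemma}\label{tests}
For $1\le k\le m$, let $(\xi_i^k,\mu_i^k)_i$ be a $\delta_k$-system. Put $x_i^k=s\xi_i^k$ and $\ep_k=(2\lambda\delta_k)^{1/2}$. There are an integer $N$, a unit vector $\zeta\in H\otimes\mathbb C^N$ and matrices $b_i^k\in M_N$ with
\begin{equation}\label{bs}
\sum_i(b_i^k)^*b_i^k\le\ep_k^2,\qquad\sum_i(\mu_i^k)^{-1}b_i^k(b_i^k)^*\le1,
\end{equation}
such that the operators $\Gamma_k=\sum_ix_i^k\otimes b_i^k$ satisfy
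\begin{equation}\label{gam}
\|\Gamma_k\|\le1,\qquad[\Gamma_k]\le\ep_k,\qquad\|\Gamma_k\zeta\|\ge\frac1{2\kappa}-\ep_k.
\end{equation}
\end{lemma}

\begin{proof}
Let $e$ project $\mathcal H$ orthogonally onto the span of all the $\xi_i^k$. Let $\pi:X\to Y=X/\ker(eu)$ be the quotient map, and write $eu=\tilde u\pi$. Lemma~\ref{loc} gives a projection $p$, of rank $N$ say, and a map $v:M_N=pB(H)p\to Y$ with $\|v\|_{cb}\le2\lambda$ and $v(px_i^kp)=\pi x_i^k$. By (III), there is a positive $\beta\in M_N$ with $\|\beta\|_2=1$ and
\[
\|\tilde uv(a)\|\le\kappa\|a\beta\|_2\qquad(a\in M_N).
\]
Identify $H\otimes\mathbb C^N$ with the Hilbert--Schmidt operators $\eta:pH\to H$, so that $x\otimes c^T$ acts by $\eta\mapsto x\eta c$. We take $\zeta=\beta$.

Fix $k$, and omit it from the notation. There are $g_i\in M_N$ with $\|g_i\|_2\le\kappa$ such that
\[
\langle\tilde uv(a),\xi_i\rangle=\tr(F_ia),\qquad F_i=\beta g_i^*.
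\]
Note that $\tr(F_i\,px_ip)=1$. Rows over $Y$ lift to rows over $X$ with almost the same norm. So \eqref{system} gives
\[
\Big|\sum\mu_i\tr(F_ia_i)\Big|\le\ep^2\Big\|\sum a_ia_i^*\Big\|^{1/2}\qquad(a_i\in M_N).
\]
By trace duality, $D=(\sum\mu_i^2F_i^*F_i)^{1/2}$ has $\tr D\le\ep^2$. Define a positive invertible $\alpha$, and matrices $c_i$, by
\[
\alpha^2=\ep^{-2}D+\sum\mu_ig_ig_i^*+N^{-1}1,\qquad c_i=\mu_ig_i^*\alpha^{-1}.
\]
Then $\|\alpha\|_2\le2\kappa$ and $\sum\mu_i^{-1}c_i^*c_i\le1$. Put $Q=\sum c_ic_i^*$. Since $D\le\ep^2\alpha^2$,
\[
\tr(\beta Q\beta)=\sum\mu_i^2\|F_i\alpha^{-1}\|_2^2=\tr(D\alpha^{-2}D)\le\ep^2\tr D\le\ep^4.
\]
Let $q$ be the spectral projection of $Q$ for $[0,\ep^2]$. Then $\|\beta-\beta q\|_2\le\ep$. The matrices $b_i=(qc_i)^T$ satisfy \eqref{bs}.

The second inequality in \eqref{bs} implies that
\begin{equation}\label{any}
\Big\|\sum z_i\otimes b_i\Big\|\le\Big\|\sum\mu_iz_i^*z_i\Big\|^{1/2}\le\max_i\|z_i\|\qquad(z_i\in B(H)).
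\end{equation}
So $\|\Gamma\|\le1$. For a unit vector $h\in H$, the map $\xi\mapsto s(\xi)h$ is a contraction from $\mathcal H$ to $H$. Hence $\|\Gamma(h\otimes h')\|^2\le\sum\|b_ih'\|^2$, and so $[\Gamma]\le\ep$.

Finally, let $\Gamma^0\eta=\sum x_i\eta c_i$. This is a contraction, by the argument for \eqref{any}, and
\[
\langle\Gamma^0\beta,\alpha\rangle=\sum\mu_i\tr(F_i\,px_ip)=1.
\]
Thus $\|\Gamma^0\beta\|\ge1/(2\kappa)$. Since $\Gamma\zeta=\Gamma^0(\beta q)$, the last inequality in \eqref{gam} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{splits}]
Suppose that $u$ has no completely bounded right inverse.

Assume first that (c) holds. Apply Lemma~\ref{tests} to one $\delta$-system. By (IV) and \eqref{bs},
\[
\frac1{2\kappa}-\ep\le\|\Gamma\|\le\Big\|\sum\mu_i^{1/2}x_i\otimes\bar x_i\Big\|^{1/2}\Big\|\sum\mu_i^{-1/2}b_i\otimes\bar b_i\Big\|^{1/2}\le(K\ep)^{1/2}.
\]
This is impossible for small $\delta$.

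Now assume (b). Since $X$ is injective, it is completely complemented in the superspace. Compressing the coordinate projections to $X$, we get finite rank maps $T_l$ on $X$ and a constant $K$ with
\[
\sum_lT_lx=x\quad(x\in X),\qquad\Big\|\sum t_lT_l\Big\|_{cb}\le K\max|t_l|.
\]
Fix $m>(4\kappa K\lambda)^2$, and put $\theta=1/(16\kappa)$.

We choose $\delta_k$-systems and integers $0=n_0<n_1<\dots<n_m$ inductively. Put $U_k=\sum_{n_{k-1}<l\le n_k}T_l$, and let $M_k$ be the nuclear norm of the finite rank map $U_kP$. At stage $k$, first take $\delta_k$ so small that
\[
m\,\ep_k\max\{1,M_1,\dots,M_{k-1}\}\le\theta.
\]
By Lemma~\ref{exist}, choose a $\delta_k$-system in $\bigcap_{l\le n_{k-1}}\ker(T_ls)$. Then take $n_k$ so large that
\begin{equation}\label{hump}
\|U_kx_i^k-x_i^k\|\le\theta\qquad\text{for all }i.
\end{equation}

Apply Lemma~\ref{tests} to these $m$ systems. Define elements of $B(H)\otimes M_N$ by
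\[
C_k=(1-\Gamma_k^*\Gamma_k)^{1/2},\qquad D_k=C_{k+1}\cdots C_m,\qquad a_k=\Gamma_kD_k,
\]
with $D_m=1$. Since $a_k^*a_k=D_k^*D_k-D_{k-1}^*D_{k-1}$, we have $\sum a_k^*a_k\le1$. Also $(1-C_l)^2\le\Gamma_l^*\Gamma_l$, so $[1-C_l]\le\ep_l$. As
\[
1-D_k=\sum_{l>k}C_{k+1}\cdots C_{l-1}(1-C_l),
\]
it follows that $[a_k-\Gamma_k]\le\sum_{l>k}\ep_l$.

Put $z_k=(U_kP\otimes\id)(a_k)$. By \eqref{slice}, \eqref{any} and \eqref{hump},
\[
\|z_k-\Gamma_k\|\le M_k[a_k-\Gamma_k]+\|(U_k\otimes\id)\Gamma_k-\Gamma_k\|\le2\theta.
\]
Hence $\|z_k\zeta\|\ge1/(2\kappa)-3\theta\ge1/(4\kappa)$, and so
\begin{equation}\label{big}
\Big\|\sum z_k^*z_k\Big\|\ge\frac m{16\kappa^2}>K^2\lambda^2.
\end{equation}

On the other hand, averaging over signs shows that $a\mapsto\sum_ke_{k1}\otimes U_kPa$ has cb norm at most $K\lambda$. Apply this map to the column $(a_l)_l$, which has norm at most one. The result is a column with entries $(U_kP\otimes\id)(a_l)$. Keeping only the entries with $k=l$, we get $\|\sum z_k^*z_k\|\le K^2\lambda^2$. This contradicts \eqref{big}.
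\end{proof}

\section{The completely complemented subspaces of $c_0(\bR\oplus\bC)$}

Order $\mathcal S$ by the relations
\[
c_0<(\bC_n)_{c_0}<c_0(\bC),\quad\bC<c_0(\bC),\qquad c_0<(\bR_n)_{c_0}<c_0(\bR),\quad\bR<c_0(\bR).
\]
For a nonempty downward closed set $\mathcal D\subset\mathcal S$, let $X_{\mathcal D}$ be the direct sum of its members. There are $5\cdot5$ such sets containing $c_0$, and three which do not contain it. This makes $28$ in all.

\begin{theorem}\label{list}
Every infinite-dimensional completely complemented subspace of $c_0(\bR\oplus\bC)$ is completely isomorphic to $X_{\mathcal D}$ for exactly one $\mathcal D$.
\end{theorem}

In this section $\cong$ denotes complete isomorphism. We recall Pe{\l}czy\'nski's decomposition argument: if $Y\cong c_0(Y)$ and $Y'$ is completely complemented in $Y$, then $Y\oplus Y'\cong Y$. The five non-reflexive members $Y$ of $\mathcal S$ satisfy $Y\cong c_0(Y)$. For $Y=(\bC_n)_{c_0}$ or $(\bR_n)_{c_0}$, this follows from the same argument, since each of $Y$ and $c_0(Y)$ is completely complemented in the other. Thus each member of $\mathcal S$ absorbs itself and all smaller members, and
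\begin{equation}\label{union}
X_{\mathcal D}\oplus X_{\mathcal D'}\cong X_{\mathcal D\cup\mathcal D'}.
\end{equation}
Each $X_{\mathcal D}$ also absorbs finite-dimensional summands.

\begin{proof}[Proof of Theorem A, assuming Theorem~\ref{list}]
By Corollary~\ref{basis}, either (a) or (b) makes $X$ completely isomorphic to a completely complemented subspace of $c_0(\bR\oplus\bC)$. That space has the CSEP \cite[Corollary 2.7]{R1}, so (c) holds. Under (c), the copy of $X$ is completely complemented, and Theorem~\ref{list} gives (d). Each member of $\mathcal S$ has the CSEP, an injective bidual and a completely unconditional basis. So (d) implies (a) and (b).

Recall that $X$ is primary if $X\cong X'\oplus X''$ forces $X\cong X'$ or $X\cong X''$. By Theorem~\ref{list} and \eqref{union}, $X_{\mathcal D}$ is primary exactly when $\mathcal D$ is not the union of two smaller downward closed sets. This means that $\mathcal D$ has a largest element.
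\end{proof}

To prove Theorem~\ref{list}, we first compare bounded and completely bounded maps. Let $Z=c_0(\bC)\oplus c_0(\bR)$. Write $\mathcal G$ for the closed operator ideal of norm limits of operators which factor through $c_0$.

We need one consequence of (II). Regard $c_0(\ell^2)$ as the contractively complemented subspace $c_0(\bC)$ of $c_0(\bK)$. Then every bounded $T:c_0(\ell^2)\to\ell^2$ satisfies
\begin{equation}\label{weights}
\|Tx\|^2\le\sum_kw(k)\|x_k\|^2
\end{equation}
for some positive measure $w$ on $\mathbb N$ of mass at most $2\|T\|^2$.

\begin{lemma}\label{auto}
\begin{enumerate}
\item[(i)] Every bounded map between $c_0$-sums of separable column spaces is completely bounded. The same holds for rows.
\item[(ii)] Every completely bounded map from $c_0(\bR)$ to $c_0(\bC)$, or from $c_0(\bC)$ to $c_0(\bR)$, belongs to $\mathcal G$.
\item[(iii)] If $X$ is completely complemented in $Z$, every completely bounded bijection of $X$ has a completely bounded inverse.
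\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{weights}, a bounded $T:c_0(\bC)\to\bC$ factors contractively through the map $x\mapsto(w(k)^{1/2}x_k)_k$ into a column space. So $\|T\|_{cb}\le\sqrt2\|T\|$. Apply this to each coordinate of the range.

(ii) Let $T=(T_n):c_0(\bR)\to c_0(\bC)$ be a complete contraction, and let $\ep>0$. Apply (III) on $c_0(\bK)$, and decompose the state into vector states. This gives $\|T_nx\|^2\le\sum_rp_r|f_r(x)|^2$, with $\sum p_r\le1$ and functionals $f_r$ of norm at most one, depending on $n$. So $T_n$ is within $\ep$ of a product $B_nA_n$ of contractions through some $\ell^\infty_{d_n}$.

Since $T_n\to0$ strongly, there are finite rank coordinate projections $G_n$, tending strongly to the identity, with $\|T_nG_n\|\le\ep$ for all $n$. Then $T$ is within $2\ep$ of $(B_nA_n(1-G_n))_n$. This operator factors through $(\bigoplus\ell^\infty_{d_n})_{c_0}=c_0$. The other direction follows by taking opposites.

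(iii) Let $\mathcal J$ be the set of operators on $c_0(\ell^2)$ which are completely bounded from $c_0(\bR)$ to $c_0(\bC)$. Taking opposites shows that the reverse direction defines the same set. By (i), $\mathcal J$ is a two-sided ideal, and $CB(Z)$ consists of the bounded $2\times2$ operator matrices which are diagonal modulo $\mathcal J$. This set is closed under taking inverses. Now let $P$ be a completely bounded projection onto $X$, and let $T$ be a completely bounded bijection of $X$. Apply what we have proved to $TP+(1-P)$.
\end{proof}

The next lemma concerns Banach spaces only. Put $Y_1=\ell^2$, $Y_2=(\bigoplus\ell^2_n)_{c_0}$ and $Y_3=c_0(\ell^2)$. We use the theorem of Laustsen, Loy and Read \cite{LLR}: {\it if an operator on $Y_2$ is not in $\mathcal G$, then the identity of $Y_2$ factors through it.} The same statement for $Y_1$ is elementary.

\begin{lemma}\label{dich}
Let $T$ be an operator on $Y_3$ with $T^2-T\in\mathcal G$. Let $Y$ be the direct sum of $c_0$ and those $Y_i$ whose identity factors through $T$. Then $T$ is a norm limit of operators which factor through $Y$.
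\end{lemma}

\begin{proof}
Write $T=(T_n)$, and let $\Pi_k$ project $Y_3$ onto its first $k$ summands. Let $w_n$ be a measure satisfying \eqref{weights} for $T_n$.

{\it Case 1. For some $\ep>0$ and every $k$, there is $n>k$ such that $T_n(1-\Pi_k)$ is at distance more than $2\ep$ from the compact operators.}

By \eqref{weights}, we can find $n_1<n_2<\cdots$ and disjoint finite sets $I_j$ such that $T_{n_j}$, restricted to $\ell^\infty(I_j;\ell^2)$, is at distance more than $\ep$ from the compact operators. This restriction still has norm more than $\ep$ when each summand is replaced by a subspace of finite codimension. So we can choose inductively unit vectors $x^1,x^2,\dots$ in $\ell^\infty(I_j;\ell^2)$, orthogonal in each coordinate, whose images are orthogonal and have norm more than $\ep$. They give a contraction $A_j:\ell^2\to\ell^\infty(I_j;\ell^2)$ and an operator $B_j$ with
\[
B_jT_{n_j}A_j=\id,\qquad\|B_j\|\le1/\ep.
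\]
By Rosenthal's disjointification lemma \cite{R2}, after passing to a subsequence we have $w_{n_j}(\bigcup_{j'\ne j}I_{j'})<\ep^2/4$ for all $j$. Put $A=\bigoplus A_j$ and $Bx=(B_jx_{n_j})_j$. Then $\|BTA-\id\|\le1/2$. So the identity of $Y_3$ factors through $T$, and the conclusion is immediate.

{\it Case 2. Case 1 fails.}

Given $\ep>0$, there are $k$ and finite rank orthogonal projections $q_n$ with
\[
\|(1-q_n)T_n(1-\Pi_k)\|\le\ep\qquad(n>k).
\]
Thus $T$ is within $\ep$ of an operator $S=B_1A_1+B_2A_2$, where $B_iA_i$ factors through $Y_i$. As $\ep\to0$, $STSTS$ tends to $T^5$, and $T^5-T\in\mathcal G$. Expand $STSTS$ into the terms
\[
B_i(A_iTB_j)(A_jTB_l)A_l,\qquad i,j,l\in\{1,2\}.
\]
Every operator from $Y_2$ to $Y_1$ is compact, by \eqref{weights}. So a term is compact unless $i\ge j\ge l$. In that case it contains a factor $A_jTB_j$. Either this factor belongs to $\mathcal G$, or the identity of $Y_j$ factors through $T$. Hence each term belongs to $\mathcal G$ or factors through $Y$. Since $Y$ is isomorphic to its square, the lemma follows.
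\end{proof}

Lemma~\ref{auto}(ii) and \eqref{weights} also give the following fact, together with its analogue for $\bR$.
\begin{equation}\label{compact}
\text{Every cb map into $\bC$ from a member of $\mathcal S\setminus\{\bC,c_0(\bC)\}$ is compact.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{list}]
Let $P$ be a completely bounded projection of $Z$ onto an infinite-dimensional subspace $X$. If $X$ is reflexive, it is injective by \cite[Proposition 2.10]{R1}, and Theorem~\ref{inj} applies. So suppose that $X$ is not reflexive. It then contains a completely complemented copy of $c_0$, by \cite[Corollary 2.9]{R1} and the CSEP of $c_0$.

Let $Y$ be the direct sum of those members of $\mathcal S$ which have a completely complemented copy in $X$. Each member of $\mathcal S$ is completely isomorphic to its square. Hence $X\cong X\oplus Y$. We shall show that $X\oplus Y\cong Y$.

Write $P$ as a $2\times2$ matrix with respect to $Z=c_0(\bC)\oplus c_0(\bR)$. By Lemma~\ref{auto}(ii), its off-diagonal entries belong to $\mathcal G$. So both diagonal entries satisfy the hypothesis of Lemma~\ref{dich}. Give the spaces $Y_i$ their column structure for the first entry, and their row structure for the second. By Lemma~\ref{auto}(i), all the factorizations involved are then completely bounded. It follows that $P$ is an operator norm limit of maps $L$ which factor completely boundedly through $Y$. For $L$ close to $P$, the map $PL|_X$ is invertible, and its inverse is completely bounded by Lemma~\ref{auto}(iii). We may therefore regard $X$ as a completely complemented subspace of $Y$, with projection $P'$.

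Delete $\bC$ from the sum $Y$ if $c_0(\bC)$ occurs in it, and do the same for rows. Then $Y\cong Y'\oplus Y''$, where $Y'$ is $0$, $\bR$, $\bC$ or $\bR\oplus\bC$, and $Y''\cong c_0(Y'')$. By \eqref{compact}, every completely bounded map from $Y''$ to $Y'$ is compact.

We now use a spectral argument in the manner of \cite{EW}. Let $E$ be the projection onto $Y'$, and put $T=P'E|_X$. Then $T-T^2=P'EP'(1-E)|_X$ is compact. So the spectrum of $T$ can accumulate only at $0$ and $1$. By Lemma~\ref{auto}(iii), its spectrum in $CB(X)$ is the same. Hence there is a completely bounded Riesz projection $Q$ such that $T$ is a complete automorphism of $QX$, and $1-T$ is a complete automorphism of $(1-Q)X$.

Since $T$ factors through $Y'$ and $1-T$ through $Y''$, these two spaces are completely isomorphic to completely complemented subspaces of $Y'$ and $Y''$ respectively. By Theorem~\ref{inj}, $Y'\oplus QX\cong Y'$. By the decomposition argument, $Y''\oplus(1-Q)X\cong Y''$. Thus $X\cong X\oplus Y\cong Y$, and $Y$ is one of the spaces $X_{\mathcal D}$.

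For uniqueness, it is enough to show that the identity of a space $S\in\mathcal S\setminus\mathcal D$ does not factor completely boundedly through $X_{\mathcal D}$. Suppose that it does. By symmetry there are four cases.

If $S=c_0$, then $X_{\mathcal D}$ is reflexive, which is impossible. If $S=\bC$, we contradict \eqref{compact}.

If $S=c_0(\bC)$, compress the factorization to the $k$-th summand. The part passing through $\bC$ tends to zero in norm as $k\to\infty$, by \eqref{weights}. The rest is compact, by \eqref{compact}. So the sum cannot be the identity.

If $S=(\bC_n)_{c_0}$, compress to $\bC_n$. The part passing through $\bC$ again tends to zero in norm, and every other member of $\mathcal D$ is a $c_0$-sum of row spaces. So the identities of the $\bC_n$ factor through $c_0(\bR)$ with uniformly bounded cb norms. But $\|\sum e_{i1}\otimes Ae_i\|\le\|A\|$ for every $A:\bC_n\to c_0(\bR)$, whereas $\|\sum e_{i1}\otimes e_i\|=\sqrt n$. This is a contradiction.
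\end{proof}

\begin{remark}
The seven spaces absent from the list in \cite[Conjecture 4.3]{R1} are $(\bC_n)_{c_0}\oplus\bR\oplus\bC$, the three spaces
\[
c_0(\bR)\oplus\bC,\qquad c_0(\bR)\oplus(\bC_n)_{c_0},\qquad c_0(\bR)\oplus(\bC_n)_{c_0}\oplus\bC,
\]
and the three obtained from these by interchanging rows and columns. So Problem~4.3 of \cite{R1} has a negative answer as stated. With the corrected list, it is equivalent to (Q1).
\end{remark}

By Theorems A and B, the questions (Q1) and (Q2) are equivalent, respectively, to the two parts of the following problem.

\begin{problem}
Does every separable operator space with the {\rm CSEP} have a completely unconditional basis? Does every separable injective operator space embed completely in a space with a completely unconditional {\rm FDD}?
\end{problem}

\end{document}
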